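\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{problem}{Model Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Distances between primes in imaginary quadratic fields]{Limit points of distances between nearby primes in imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

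\begin{document}

\begin{abstract}
Let $d_j(\pi)$ be the distance from a Gaussian prime $\pi$ to the $j$th nearest other Gaussian prime. We prove unconditionally that there is an absolute constant $j_0$ such that every $\lambda\in[0,\infty]$ is a limit point of $d_j(\pi)/\sqrt{\log|\pi|^2}$ for some $j\leq j_0$. We also show that every number up to $X^{1/2-\epsilon}$ is, with bounded error, the distance between two Gaussian primes of norm about $X$. Both results hold in every imaginary quadratic field. The proofs combine a multidimensional sieve and a second moment estimate with a unit-distance graph of independence ratio less than $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime, and let $\mathcal{L}\subseteq[0,\infty]$ be the set of limit points of $(p_{n+1}-p_n)/\log p_n$. In 1955 Erd\H{o}s \cite{Erdos} made the following conjecture.

\begin{conj}\label{conj:erdos}
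We have $\mathcal{L}=[0,\infty]$.
\end{conj}

Westzynthius \cite{West} proved that $\infty\in\mathcal{L}$, and Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} proved that $0\in\mathcal{L}$. No other specified number is known to be a limit point. Banks, Freiberg and Maynard \cite{BFM} showed that $\mathcal{L}$ has lower density at least $1/8$. This was raised to $1/4$ by Pintz \cite{Pintz}, to $1/3$ by Merikoski \cite{Mer}, and to $25/74$ by Lin (see \cite[Section 1]{Lau}). Recently Lau \cite{Lau} deduced Conjecture~\ref{conj:erdos} from the Elliott--Halberstam conjecture, in the stronger form that every interval receives a positive proportion of the normalised gaps.

This paper studies the same question for primes in the plane. Let $K\subset\mathbb{C}$ be an imaginary quadratic field with ring of integers $\OO$, and call $\pi\in\OO$ \emph{prime} if it generates a non-zero prime ideal. Apart from $\mathbb{Z}$, these are the only rings of integers in which multiplication by units preserves distances. For a prime $\pi$, let
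\[
d_1(\pi)\leq d_2(\pi)\leq\cdots
\]
be its distances to the other primes, listed with multiplicity. The primes near $\pi$ have density of order $1/\log|\pi|^2$, so we let $\mathcal{L}_j(K)\subseteq[0,\infty]$ be the set of limit points of $d_j(\pi)/\sqrt{\log|\pi|^2}$ as $|\pi|\to\infty$.

Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{CHLPT} extended the Maynard--Tao theorem \cite{Maynard} to number fields, and their work gives $0\in\mathcal{L}_j(K)$ for every $j$. As far as we know, no specified number in $(0,\infty)$ has been shown to lie in any $\mathcal{L}_j(K)$. We show that a bounded number of these sets cover the whole half-line. The result has the same positive proportion form as Lau's theorem, and it needs no unproved hypothesis.

\begin{theorem}\label{theo:limit}
There is an absolute constant $j_0$ with the following property. Let $K$ be an imaginary quadratic field and let $0\leq a<b$. For all sufficiently large $X$, there are $\gg_{K,a,b}X/\log X$ primes $\pi$ with $X<|\pi|^2\leq 2X$ such that
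\[
a<\frac{d_j(\pi)}{\sqrt{\log|\pi|^2}}<b\qquad\text{for some } j\leq j_0.
\]
In particular, $\mathcal{L}_1(K)\cup\cdots\cup\mathcal{L}_{j_0}(K)=[0,\infty]$.
\end{theorem}

If we do not ask for the two primes to be near neighbours, then their distance can be prescribed up to a bounded error, and over a much longer range.

\begin{theorem}\label{theo:bounded}
For each imaginary quadratic field $K$ there is a constant $C$ with the following property. Let $\epsilon>0$ and let $X$ be sufficiently large in terms of $K$ and $\epsilon$. Then for every real $R$ with $0\leq R\leq X^{1/2-\epsilon}$ there are distinct primes $\pi,\pi'$, with norms in $[X/2,3X]$, such that
\[
\bigl|\,|\pi-\pi'|-R\,\bigr|\leq C.
\]
\end{theorem}

Call a finite subset of $\OO$ \emph{admissible} if it misses a residue class modulo every non-zero prime ideal, and put
\[
\cA=\{n\in\OO: X<|n|^2\leq 2X\},\qquad L=\log X.
\]
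Both theorems are consequences of the next result.

\begin{theorem}\label{theo:general}
For every integer $M\geq1$ there is an integer $k=k(M)$ such that the following hold in every imaginary quadratic field.
\begin{enumerate}[label=(\roman*)]
\item Let $0<\epsilon<1/2$ and let $X$ be sufficiently large in terms of $K,M,\epsilon$. Let $B_1,\ldots,B_M$ be disjoint $k$-element subsets of $\{h\in\OO:|h|\leq X^{1/2-\epsilon}\}$ whose union is admissible. Then there is an $n\in\cA$ such that at least $M/4$ of the sets $n+B_i$ contain a prime.
\item Fix a closed disc $D\subset\mathbb{C}$ centred at $0$, and disjoint discs $D_1,\ldots,D_M\subseteq D$ of positive radius. For all sufficiently large $X$, there are $\gg X$ elements $n\in\cA$ such that at least $M/4$ of the discs $n+L^{1/2}D_i$ contain a prime, while $n+L^{1/2}D$ contains at most $Mk$ primes. The implied constant depends on $K$ and the discs.
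\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $\mathcal{L}_1(K)=[0,\infty]$, and our value of $j_0$ is enormous. The point configuration that we use has pairs of points closer together than the distance we want to produce, and primes near these points may be closer to $\pi$ than the prime we select. We also obtain nothing new towards Conjecture~\ref{conj:erdos} itself, for the reason given in Section~\ref{sub:four}.
\end{remark}

\section{Outline of the method}

\subsection{A model problem}
A sieve can find several primes in a large tuple, but it cannot tell us which entries are prime. This leaves us with the following question.

\begin{problem}
Place a bin $B_i\subset\OO$ near each of $M$ given points of the plane. How many of the translates $n+B_i$ can be made to contain a prime at the same time, and is this enough to force two of them to lie at a given distance?
\end{problem}

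\subsection{The sieve weights}
We choose $n\in\cA$ at random, with probability proportional to
\[
u(n)^2\,v_{B_1}(n)^2\cdots v_{B_M}(n)^2 .
\]
Each $v_{B_i}$ is a Maynard--Tao divisor sum \cite{Maynard,Poly} with its own small share of the level of distribution, and it makes the expected number of primes in $n+B_i$ large. Weights that factor over bins in this way were used by McGrath \cite{McG} and by Tao and Ziegler \cite{TZ}.

The factor $u$ is an alternating sum over sets of further shifts, and it makes all other primes near $n$ unlikely. For the rational integers this device is due to OpenAI \cite{OAI}, and Lau \cite{Lau} adapted it to the study of limit points. As in \cite{Lau}, a bound for the mean square of the weights turns a weighted statement into a positive proportion. We construct the versions we need over $\OO$ from scratch. It is important that the size $k$ of the bins does not depend on the discs in Theorem~\ref{theo:general}(ii), since this is what makes $j_0$ absolute.

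\subsection{The loss of a factor four}\label{sub:four}
To show that a bin is often occupied we need the second moment of its number of primes. The argument of Banks, Freiberg and Maynard \cite{BFM}, which uses Selberg's sieve and the Bombieri--Vinogradov theorem, bounds this by slightly more than four times the square of the mean. So each bin is occupied with probability at least about $1/4$, and we get a quarter of the bins at once.

On the line this can never force a single prescribed distance. Every finite subset of $\mathbb{R}$ contains a subset of at least half its size in which no two points are at distance $1$. In the plane the corresponding proportion was the subject of another question of Erd\H{o}s, and D\'ucz and Varga \cite{DV} have recently shown that it can be less than $1/4$. Our main observation is that this is just enough to absorb the loss in the sieve.

\subsection{Outline of the paper}
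Section~\ref{sec:distance} derives Theorems~\ref{theo:limit} and~\ref{theo:bounded} from Theorem~\ref{theo:general}. After fixing notation, we collect some preliminary estimates in Section~\ref{sec:prelim}. In Section~\ref{sec:sieve} we define the weights and reduce Theorem~\ref{theo:general} to one estimate for products of divisor sums, Lemma~\ref{lemma:general}. That lemma is proved in Section~\ref{sec:lemma}.

\section{Proofs of the distance results}\label{sec:distance}

Our geometric input is \cite[Theorem 1]{DV}, which builds on work of Matolcsi, Ruzsa, Varga and Zs\'amboki \cite{MRVZ}.

\begin{theorem}[D\'ucz--Varga]\label{theo:DV}
There are an integer $M\geq1$ and distinct points $z_1,\ldots,z_M\in\mathbb{C}$ such that any set of at least $M/4$ of these points contains two points at distance exactly $1$.
\end{theorem}

This also follows from two other results. Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{ACMVZ} proved that a measurable planar set with no two points at distance $1$ has upper density at most $0.247$, and Li and Su \cite{LS} proved that the extremal constants in the finite and measurable problems are equal.

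In this section we fix $M$ and $z_1,\ldots,z_M$ as in Theorem~\ref{theo:DV}, and we let $k=k(M)$.

\begin{proof}[Proof of (Theorem~\ref{theo:general} $\Rightarrow$ Theorem~\ref{theo:limit})]
Put $j_0=Mk$ and $\lambda=(a+b)/2$. Choose $0<\delta<(b-a)/8$ so small that the discs $D_i$ of centre $\lambda z_i$ and radius $\delta$ are disjoint. Let $D$ be the closed disc of centre $0$ and radius $\lambda\max_i|z_i|+\delta+b$.

Take any of the $\gg X$ elements $n$ supplied by Theorem~\ref{theo:general}(ii). By Theorem~\ref{theo:DV} there are indices $i,i'$ with $|z_i-z_{i'}|=1$ and primes $\pi\in n+L^{1/2}D_i$, $\pi'\in n+L^{1/2}D_{i'}$. Thus
\[
\lambda-2\delta\leq L^{-1/2}|\pi-\pi'|\leq\lambda+2\delta .
\]
As $\log|\pi|^2\sim L$, the ratio $|\pi-\pi'|/\sqrt{\log|\pi|^2}$ lies in $(a,b)$ for large $X$. The closed disc of centre $\pi$ and radius $|\pi-\pi'|$ lies in $n+L^{1/2}D$, so it contains at most $j_0$ primes. Hence $|\pi-\pi'|=d_j(\pi)$ for some $j\leq j_0$.

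A given $\pi$ arises from $O(L)$ values of $n$, so we obtain $\gg X/L$ different primes $\pi$. Those outside $\cA$ lie within $O(L^{1/2})$ of the boundary of the annulus, and there are only $O((XL)^{1/2})$ of them. This proves the first assertion. It follows that $\mathcal{L}_1(K)\cup\cdots\cup\mathcal{L}_{j_0}(K)$ meets every interval $[a,b]$ with $0\leq a<b$. This set is closed, so it equals $[0,\infty]$.
\end{proof}

Let $W$ be the product of the rational primes up to $Mk$. We will twice use the following fact, valid for any $M$ and $k$:
\begin{equation}\label{eq:adm}
\text{every subset of $W\OO$ with $Mk$ elements is admissible.}
\end{equation}
Indeed, a prime ideal of norm at most $Mk$ divides $W$, so the set occupies only one class modulo it. Any other prime ideal has more than $Mk$ residue classes.

\begin{proof}[Proof of (Theorem~\ref{theo:general} $\Rightarrow$ Theorem~\ref{theo:bounded})]
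We may assume $\epsilon<1/2$. Choose $C$, depending only on $K$, so that every disc of radius $C/2$ contains at least $Mk$ points of $W\OO$. Given $R$, we can successively choose disjoint $k$-element sets $B_i\subset W\OO$, with $B_i$ inside the disc of centre $Rz_i$ and radius $C/2$. Their union is admissible by \eqref{eq:adm}, and its elements have modulus at most $X^{1/2-\epsilon/2}$ when $X$ is large.

By Theorems~\ref{theo:general}(i) and~\ref{theo:DV}, there are $n\in\cA$, indices $i,i'$ with $|z_i-z_{i'}|=1$, and primes $\pi\in n+B_i$, $\pi'\in n+B_{i'}$. These primes are distinct, their norms are $(1+o(1))|n|^2$, and $\pi-\pi'$ differs from $R(z_i-z_{i'})$ by at most $C$.
\end{proof}

\section{Notation}

Asymptotic notation refers to $X\to\infty$. Implied constants and rates of convergence may depend on $K$ and on anything described as fixed, but never on the shifts $h$. The letter $A$ stands for an arbitrary fixed positive number.

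The letters $\fd,\fq$ denote non-zero ideals of $\OO$, and $\fp$ denotes a non-zero prime ideal. We write $\N$, $\mu$, $\varphi$ and $\omega$ for the norm, the M\"obius function, the Euler function and the number of distinct prime factors of an ideal. The set of primes of $\OO$ is $\cP$, and $\rho$ is the residue of the Dedekind zeta function $\zeta_K$ at $1$. We put $[J]=\{1,\ldots,J\}$ and
\[
\langle F\rangle=\frac1{\#\cA}\sum_{n\in\cA}F(n).
\]
If a finite set $\cH\subset\OO$ occupies $\nu_\fp(\cH)$ classes modulo $\fp$, its singular series is
\[
\fS(\cH)=\prod_\fp\fS_\fp(\cH),\qquad
\fS_\fp(\cH)=\Bigl(1-\frac{\nu_\fp(\cH)}{\N\fp}\Bigr)\Bigl(1-\frac1{\N\fp}\Bigr)^{-\#\cH}.
\]
A \emph{cutoff} is the restriction to $[0,\infty)$ of a smooth, compactly supported real function on $\mathbb{R}$. Its \emph{level} is the supremum of its support in $[0,\infty)$. For a cutoff $f$ and a non-zero $n\in\OO$ we write
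\[
\lambda_f(n)=\sum_{\fd\mid n}\mu(\fd)f\Bigl(\frac{\log\N\fd}{L}\Bigr).
\]
If $f$ has level at most $1/2$, then
\begin{equation}\label{eq:atprime}
\lambda_f(\pi)=f(0)\qquad\text{for every prime $\pi$ of norm greater than $X^{1/2}$.}
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting occupied bins}

\begin{lemma}[Second moment estimate]\label{lemma:second}
Let $Y_1,\ldots,Y_M$ be non-negative random variables on a finite probability space, with
\[
(\E Y_i)^2\geq\Bigl(\frac14-\frac3{100M}\Bigr)\E Y_i^2>0\qquad(1\leq i\leq M).
\]
Then, with probability at least $11/(50M)$, at least $M/4$ of the $Y_i$ are non-zero.
\end{lemma}

\begin{proof}
Let $T$ be the number of non-zero $Y_i$. By the Cauchy--Schwarz inequality, $\mathbb{P}(Y_i>0)\geq(\E Y_i)^2/\E Y_i^2$. An integer less than $M/4$ is at most $(M-1)/4$, so
\[
\frac M4-\frac3{100}\leq\E T\leq\frac{M-1}4+M\,\mathbb{P}\Bigl(T\geq\frac M4\Bigr).\qedhere
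\]
\end{proof}

\subsection{Distribution in residue classes}
Each ideal of $\OO$ is a rotated dilate of one of finitely many lattices. So there is a constant $c_K>0$ such that, uniformly in $\fq$, $\xi\in\OO$ and $y\geq\N\fq$,
\begin{equation}\label{eq:lattice}
\#\{n\equiv\xi\ (\mathrm{mod}\ \fq):|n|^2\leq y\}=\frac{c_Ky}{\N\fq}+O\Bigl(\Bigl(\frac y{\N\fq}\Bigr)^{1/2}\Bigr).
\end{equation}
If $h_K$ is the class number, then $\rho=c_Kh_K/\#\OO^\times$. The prime ideal theorem for the principal class therefore gives
\begin{equation}\label{eq:PNT}
\langle\one_\cP\rangle=\frac{1+O(1/L)}{\rho L}.
\end{equation}

\begin{lemma}[Bombieri--Vinogradov theorem in $\OO$]\label{lemma:BV}
For fixed $\theta<1/2$ and $B\geq1$,
\[
\sum_{\N\fq\leq X^\theta}\mu^2(\fq)B^{\omega(\fq)}\max_{(\xi,\fq)=1}
\Bigl|\#\{\pi\in\cP\cap\cA:\pi\equiv\xi\ (\mathrm{mod}\ \fq)\}-\frac{\#(\cP\cap\cA)}{\varphi(\fq)}\Bigr|\ll\frac X{L^A}.
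\]
\end{lemma}

\begin{proof}
Let $h(\fq)$ be the number of ray classes modulo $\fq$. Huxley's theorem \cite{Hux} gives
\[
\sum_{\N\fq\leq x^\theta}\frac{h(\fq)}{\varphi(\fq)}\max_{y\leq x}\max_{\mathcal{C}}
\Bigl|\sum_{\fp\in\mathcal{C},\ \N\fp\leq y}\log\N\fp-\frac y{h(\fq)}\Bigr|\ll\frac x{(\log x)^A},
\]
where $\mathcal{C}$ runs over these classes. Let $e_\fq\in[1,6]$ be the number of units congruent to $1$ modulo $\fq$, so that $h(\fq)=h_Ke_\fq\varphi(\fq)/\#\OO^\times$. A prime ideal has exactly $e_\fq$ generators congruent to $\xi$ if it lies in the ray class of $(\xi)$, and none otherwise. Partial summation now gives the case $B=1$. The expression in absolute values is $O(X/\varphi(\fq))$ by \eqref{eq:lattice}, and $\sum_{\N\fq\leq X}\mu^2(\fq)B^{2\omega(\fq)}/\varphi(\fq)\ll L^{O(1)}$. The general case follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Averages of the singular series}
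If $\cH$ is admissible and has $r$ elements, then $\fS_\fp(\cH)\geq1/\N\fp$ for every $\fp$, and also $\fS_\fp(\cH)\geq1-O_r(\N\fp^{-2})$. Hence
\begin{equation}\label{eq:Slower}
\fS(\cH)\gg_r1 .
\end{equation}
We also need the following form of Gallagher's estimate \cite{Gal}.

\begin{lemma}\label{lemma:gallagher}
Fix integers $r,s\geq0$ and a closed disc $D$ of positive radius centred at $0$, and put $V=\OO\cap L^{1/2}D$. Uniformly for $\cH\subseteq V$ with $r$ elements,
\[
\sum_{\substack{S\subseteq V\setminus\cH\\ \#S=s}}\fS(\cH\cup S)=(1+o(1))\frac{(\#V)^s}{s!}\,\fS(\cH).
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $s=1$. Put $y=\frac1{10}\log L$. Let $\cH'$ be any subset of $V$ with at most $r+1$ elements. The product of its non-zero differences has norm $L^{O(1)}$, so it has $O(\log L/\log y)=o(y)$ prime factors of norm greater than $y$. At these we have $\fS_\fp(\cH')=1+O(1/y)$, and at the other $\fp$ of norm greater than $y$ we have $\fS_\fp(\cH')=1+O(\N\fp^{-2})$. Thus
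\begin{equation}\label{eq:Strunc}
\fS(\cH')=(1+o(1))\prod_{\N\fp\leq y}\fS_\fp(\cH').
\end{equation}
The ideal $\fq=\prod_{\N\fp\leq y}\fp$ has norm at most $16^y\leq L^{1/2}$. By \eqref{eq:lattice}, each class modulo $\fq$ contains $(1+o(1))\#V/\N\fq$ elements of $V\setminus\cH$. For $h\notin\cH$, the factor $\fS_\fp(\cH\cup\{h\})$ is non-negative and depends only on $h$ modulo $\fp$. Its mean over all classes is $\fS_\fp(\cH)$, because each class missed by $\cH$ is also missed by $h$ with probability $1-1/\N\fp$. The lemma follows from \eqref{eq:Strunc} and the Chinese remainder theorem.
\end{proof}

\section{Setting up the sieve}\label{sec:sieve}

Fix $M\geq1$ and put
\[
\eta=\frac1{100M},\qquad\tau=\frac{\eta}{4(M+1)},\qquad t_\ell=2^{-\ell}\tau\quad(\ell\geq1).
\]
Fix once and for all a smooth function $\psi\geq0$, supported in $(1/2,1)$, with $\int\psi^2=1$. Let $\kappa=\int\psi$, so that $0<\kappa<1$. Define cutoffs
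\[
f_\ell(t)=t_\ell^{-1/2}\int_t^\infty\psi(x/t_\ell)\,\mathrm{d}x\qquad(t\geq0).
\]
Then $f_\ell$ has level at most $t_\ell$, and the derivatives $f_\ell'$ have disjoint supports. We have
\begin{equation}\label{eq:orth}
f_\ell(0)=\kappa t_\ell^{1/2},\qquad f_\ell'(0)=0,\qquad\int_0^\infty f_\ell'(t)f_m'(t)\,\mathrm{d}t=\one_{\ell=m}.
\end{equation}
We abbreviate $\lambda_{f_\ell}$ to $\lambda_\ell$. For a finite family $\alpha=(\alpha_h)$ of positive integers we put $t(\alpha)=\sum_ht_{\alpha_h}$.

We first define the factor attached to a bin. Let $J=\lceil(\kappa^2\tau\eta)^{-2}\rceil$, and put
\[
Z=\sum_{\ell=1}^J2^\ell,\qquad b_\ell=\frac{2^\ell}Z,\qquad k=\lceil ZJ^{-3/2}\rceil,\qquad
\gamma=\Bigl(\sum_{\ell=1}^Jb_\ell^{1/2}f_\ell(0)\Bigr)^2=\frac{\kappa^2\tau J^2}Z .
\]
Note that $k$ depends only on $M$, and that
\begin{equation}\label{eq:kgamma}
k\gamma\geq\kappa^2\tau J^{1/2}\geq\frac1\eta,\qquad J^{-1/2}\leq\eta .
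\end{equation}
For a $k$-element set $B\subset\OO$ let
\[
v_B(n)=\sum_{\substack{\alpha\in[J]^B\\ t(\alpha)\leq2\tau}}\ \prod_{h\in B}b_{\alpha_h}^{1/2}\lambda_{\alpha_h}(n+h).
\]

Let $\mathbf{B}=(B_1,\ldots,B_M)$ be a tuple of disjoint $k$-element sets with admissible union $\cH$. We treat two cases together, one for each part of Theorem~\ref{theo:general}.
\begin{enumerate}[label=(\roman*)]
\item The elements of $\cH$ have modulus at most $X^{1/2-\epsilon}$. Here we put $V=\cH$ and $\beta=0$.
\item We have $\cH\subseteq V$, where $V=\OO\cap L^{1/2}D$. Here we put $\beta=\lim_{X\to\infty}\#V/(\rho L)$.
\end{enumerate}
Let $J'=\lceil(1+\beta)^2/(\kappa^2\tau\eta)\rceil$ and $x_\ell=1/(J'f_\ell(0))$. The factor which removes the unwanted primes is
\[
u(n)=\sum_{S\subseteq V\setminus\cH}(-1)^{\#S}\sum_{\substack{\alpha\in[J']^S\\ t(\alpha)\leq2\tau}}\ \prod_{h\in S}x_{\alpha_h}\lambda_{\alpha_h}(n+h).
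\]
Only sets $S$ with at most $2^{J'+1}$ elements contribute, and $u=1$ in case (i). Our weight, and the associated expectation, are
\[
w_{\mathbf{B}}(n)=u(n)^2\prod_{i=1}^Mv_{B_i}(n)^2,\qquad
\E_{\mathbf{B}}F=\frac{\langle w_{\mathbf{B}}F\rangle}{\langle w_{\mathbf{B}}\rangle}.
\]

\begin{prop}[Sieve estimates]\label{prop:sieve}
For large $X$, and uniformly in $\mathbf{B}$, we have $\langle w_{\mathbf{B}}\rangle\gg L^{-Mk}$. Moreover, if $h,h'$ are distinct elements of the same bin, then
\begin{gather}
(1-\eta)\gamma+o(1)\leq\E_{\mathbf{B}}\one_\cP(n+h)\leq\frac\gamma{1-\eta}+o(1),\label{eq:first}\\
\E_{\mathbf{B}}\one_\cP(n+h)\one_\cP(n+h')\leq\frac{(4+17\eta)\gamma^2}{1-\eta}+o(1),\label{eq:pair}
\end{gather}
and we have
\begin{equation}\label{eq:kill}
\sum_{h_0\in V\setminus\cH}\E_{\mathbf{B}}\one_\cP(n+h_0)\leq2\eta .
\end{equation}
In case (ii), if $\Omega$ is the sum of $w_{\mathbf{B}}$ over any set of tuples $\mathbf{B}$, then
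\begin{equation}\label{eq:fourth}
\langle\Omega^2\rangle\ll1 .
\end{equation}
\end{prop}

\begin{proof}[Proof of (Proposition~\ref{prop:sieve} $\Rightarrow$ Theorem~\ref{theo:general})]
Let $Y_i(n)$ be the number of primes in $n+B_i$. By \eqref{eq:first}, \eqref{eq:pair} and \eqref{eq:kgamma},
\[
\E_{\mathbf{B}}Y_i\geq(1-\eta)k\gamma+o(1),\qquad
\E_{\mathbf{B}}Y_i^2\leq\frac{k\gamma+(4+17\eta)(k\gamma)^2}{1-\eta}+o(1)\leq\frac{4+18\eta}{1-\eta}(k\gamma)^2+o(1).
\]
Since $(1-\eta)^3/(4+18\eta)\geq\frac14-2\eta$, Lemma~\ref{lemma:second} applies when $X$ is large. So, with probability at least $11/(50M)$, at least $M/4$ of the sets $n+B_i$ contain a prime. This proves part (i).

For part (ii), let $\mathcal{F}$ be the set of all $\mathbf{B}$ in which each $B_i$ is a $k$-element subset of $W\OO\cap L^{1/2}D_i$. The unions are admissible by \eqref{eq:adm}, and $\#\mathcal{F}\gg L^{Mk}$. Let $\mathcal{G}$ be the set of $n\in\cA$ with the two properties stated in the theorem. For $\mathbf{B}\in\mathcal{F}$, we have $n\in\mathcal{G}$ whenever at least $M/4$ of the sets $n+B_i$ contain a prime and $n+(V\setminus\cH)$ contains none. By \eqref{eq:kill},
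\[
\E_{\mathbf{B}}\one_{\mathcal{G}}\geq\frac{11}{50M}-2\eta=\frac1{5M}.
\]
Hence $\Omega=\sum_{\mathbf{B}\in\mathcal{F}}w_{\mathbf{B}}$ satisfies $\langle\Omega\one_{\mathcal{G}}\rangle\gg L^{-Mk}\#\mathcal{F}\gg1$. By the Cauchy--Schwarz inequality and \eqref{eq:fourth}, we get $\langle\one_{\mathcal{G}}\rangle\gg1$, which means that $\#\mathcal{G}\gg X$.
\end{proof}

All the estimates in Proposition~\ref{prop:sieve} come from the following lemma.

\begin{lemma}[Products of divisor sums]\label{lemma:general}
To each non-empty finite list $\mathbf{f}$ of cutoffs one can attach a constant $c(\mathbf{f})$, with
\[
c(f)=-f'(0),\qquad c(f,g)=\int_0^\infty f'(t)g'(t)\,\mathrm{d}t,
\]
so that the following holds. Fix $0<\epsilon<1/2$ and lists $\mathbf{f}_i=(f_{i,1},\ldots,f_{i,m_i})$ for $1\leq i\leq r$. Let $\sigma$ be the sum of the levels of all the $f_{i,s}$, and put $c=\prod_ic(\mathbf{f}_i)$. For distinct $h_1,\ldots,h_r\in\OO$ of modulus at most $X^{1/2-\epsilon}$, write
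\[
\Lambda(n)=\prod_{i=1}^r\prod_{s=1}^{m_i}\lambda_{f_{i,s}}(n+h_i).
\]
\begin{enumerate}[label=(\alph*)]
\item If $\sigma<1$, then
\[
\langle\Lambda\rangle=\frac{c\,\fS(\{h_1,\ldots,h_r\})+o(1)}{(\rho L)^r}.
\]
\item If $\sigma<1/2$ and $h_0\in\OO\setminus\{h_1,\ldots,h_r\}$ has modulus at most $X^{1/2-\epsilon}$, then
\[
\langle\one_\cP(n+h_0)\Lambda(n)\rangle=\frac{c\,\fS(\{h_0,h_1,\ldots,h_r\})+o(1)}{(\rho L)^{r+1}}.
\]
\end{enumerate}
Both estimates are uniform in the shifts.
\end{lemma}

\begin{proof}[Proof of (Lemma~\ref{lemma:general} $\Rightarrow$ Proposition~\ref{prop:sieve})]
Put $U=\fS(\cH)(\rho L)^{-Mk}$. By \eqref{eq:Slower} we have $U\gg L^{-Mk}$.

\medskip\noindent\emph{The total weight.}
Expand all the squares in $w_{\mathbf{B}}$. A term is specified by two sets $S,S'\subseteq V\setminus\cH$ and by two families of indices for each of the $M+1$ squares. It is a bounded coefficient times a product of divisor sums of total level at most $4\tau(M+1)=\eta$, and only finitely many lists of cutoffs occur. We apply Lemma~\ref{lemma:general}(a) to each term.

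By \eqref{eq:orth}, the constant $c$ equals $1$ if $S=S'$ and the two families agree in every square. Otherwise it equals $0$. There are $O(L^s)$ terms with $\#(S\cup S')=s$, and each has error $o(L^{-Mk-s})$, so the total error is $o(U)$. Summing the main terms by Lemma~\ref{lemma:gallagher} (in case (i) only $S=\emptyset$ occurs), we obtain
\begin{equation}\label{eq:total}
\langle w_{\mathbf{B}}\rangle=(I^MQ+o(1))U,
\end{equation}
where
\[
I=\sum_{\substack{\alpha\in[J]^k\\ t(\alpha)\leq2\tau}}\prod_{j=1}^kb_{\alpha_j},\qquad
Q=\sum_{s\geq0}\frac{\beta^s}{s!}\sum_{\substack{\alpha\in[J']^s\\ t(\alpha)\leq2\tau}}\prod_{j=1}^sx_{\alpha_j}^2\geq1 .
\]
Let $\alpha_1,\alpha_2,\ldots$ be independent random elements of $[J]$, each equal to $\ell$ with probability $b_\ell$. Then $t_{\alpha_j}$ has mean $J\tau/Z$, so Markov's inequality and \eqref{eq:kgamma} give
\begin{equation}\label{eq:markov}
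\mathbb{P}(t_{\alpha_1}+\cdots+t_{\alpha_{k-1}}>\tau)\leq\frac{(k-1)J}Z\leq J^{-1/2}\leq\eta .
\end{equation}
Since $t_{\alpha_k}\leq\tau$, it follows that $1-\eta\leq I\leq1$. In particular $\langle w_{\mathbf{B}}\rangle\gg L^{-Mk}$.

\medskip\noindent\emph{One prime in a bin.}
Let $h\in B_i$ and suppose that $n+h$ is prime. By \eqref{eq:atprime},
\[
v_{B_i}(n)=\sum_{\alpha\in[J]^{B_i\setminus\{h\}}}A_1(\alpha)\prod_{g\in B_i\setminus\{h\}}b_{\alpha_g}^{1/2}\lambda_{\alpha_g}(n+g),
\qquad A_1(\alpha)=\sum_{\substack{\ell\in[J]\\ t(\alpha)+t_\ell\leq2\tau}}b_\ell^{1/2}f_\ell(0).
\]
Here $0\leq A_1(\alpha)\leq\gamma^{1/2}$, with equality on the right if $t(\alpha)\leq\tau$. We substitute this expression and repeat the previous calculation, now using Lemma~\ref{lemma:general}(b) with $h_0=h$. The same singular series and the same powers of $\rho L$ appear, and we find
\[
\langle w_{\mathbf{B}}(n)\one_\cP(n+h)\rangle=(I^{M-1}I_1Q+o(1))U,\qquad
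I_1=\sum_{\alpha\in[J]^{k-1}}A_1(\alpha)^2\prod_{j=1}^{k-1}b_{\alpha_j}.
\]
By \eqref{eq:markov} we have $(1-\eta)\gamma\leq I_1\leq\gamma$. Dividing by \eqref{eq:total} gives \eqref{eq:first}.

\medskip\noindent\emph{Two primes in a bin.}
Let $h,h'\in B_i$ be distinct. Form $\widetilde v$ from $v_{B_i}$ by replacing each $\lambda_\ell(n+h)$ and each $\lambda_\ell(n+h')$ with $f_\ell(0)$. Then $\widetilde v$ has the same shape as the sum above, with $\alpha\in[J]^{B_i\setminus\{h,h'\}}$ and with coefficients $A_2(\alpha)\in[0,\gamma]$ that vanish when $t(\alpha)>2\tau$. Let $\widetilde w\geq0$ be $w_{\mathbf{B}}$ with $\widetilde v$ in place of $v_{B_i}$.

Since $(\frac14-\eta)^{-1}<4+17\eta$, we can smooth a linear function to get a cutoff $G$ of level at most $\frac14-\eta$ with $G(0)=1$ and $\int_0^\infty G'(t)^2\,\mathrm{d}t\leq4+17\eta$. By \eqref{eq:atprime},
\[
w_{\mathbf{B}}(n)\one_\cP(n+h)\one_\cP(n+h')\leq\one_\cP(n+h)\lambda_G(n+h')^2\,\widetilde w(n).
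\]
The terms on the right have total level at most $2(\frac14-\eta)+\eta<\frac12$. So Lemma~\ref{lemma:general}(b) applies as before, and the average of the right side is
\[
\bigl(c(G,G)I^{M-1}I_2Q+o(1)\bigr)U,\qquad I_2=\sum_{\alpha\in[J]^{k-2}}A_2(\alpha)^2\prod_{j=1}^{k-2}b_{\alpha_j}\leq\gamma^2 .
\]
Dividing by \eqref{eq:total} gives \eqref{eq:pair}.

\medskip\noindent\emph{Primes outside the bins.}
There is nothing to prove in case (i), so consider case (ii). Let $h_0\in V\setminus\cH$ and suppose that $n+h_0$ is prime. Then $x_\ell\lambda_\ell(n+h_0)=1/J'$ for each $\ell$. Combining the terms for $S$ and $S\cup\{h_0\}$ gives
\[
u(n)=\sum_{S\subseteq V\setminus(\cH\cup\{h_0\})}(-1)^{\#S}\sum_{\substack{\alpha\in[J']^S\\ t(\alpha)\leq2\tau}}\vartheta(\alpha)\prod_{h\in S}x_{\alpha_h}\lambda_{\alpha_h}(n+h),
\]
where $\vartheta(\alpha)$ is the proportion of $\ell\in[J']$ with $t(\alpha)+t_\ell>2\tau$. Thus $0\leq\vartheta(\alpha)\leq1$, and $\vartheta(\alpha)=0$ if $t(\alpha)\leq\tau$. We apply Lemma~\ref{lemma:general}(b), and then sum over $S$ and $h_0$ by Lemma~\ref{lemma:gallagher}. The error is $o(L^{-Mk-1})$ for each of the $O(L)$ values of $h_0$, so
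\[
\sum_{h_0\in V\setminus\cH}\langle w_{\mathbf{B}}(n)\one_\cP(n+h_0)\rangle=(\beta I^MQ'+o(1))U,\qquad
Q'=\sum_{s\geq0}\frac{\beta^s}{s!}\sum_{\substack{\alpha\in[J']^s\\ t(\alpha)\leq2\tau}}\vartheta(\alpha)^2\prod_{j=1}^sx_{\alpha_j}^2 .
\]

To compare $Q'$ with $Q$, give each finite sequence $\alpha\in[J']^s$, $s\geq0$, the mass $\frac{\beta^s}{s!}\prod_jx_{\alpha_j}^2$, and divide by the total mass $\exp(\beta\sum_{\ell\leq J'}x_\ell^2)$. In this probability space the number of entries equal to $\ell$ is a Poisson variable of mean $\beta x_\ell^2$. So $t(\alpha)$ has mean $\beta\sum_{\ell\leq J'}x_\ell^2t_\ell=\beta/(\kappa^2J')$, and the probability $\chi$ that $t(\alpha)>\tau$ satisfies
\[
\chi\leq\frac{\beta}{\kappa^2\tau J'}\leq\frac{\eta\beta}{(1+\beta)^2}.
\]
Therefore
\[
\frac{\beta Q'}Q\leq\frac{\beta\chi}{1-\chi}\leq\frac\eta{1-\eta}<2\eta .
\]
Together with \eqref{eq:total}, this proves \eqref{eq:kill}.

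\medskip\noindent\emph{The mean square.}
Expand $\Omega^2$ completely. Each term is a bounded coefficient times a product of divisor sums of total level at most $2\eta$. The shifts occurring in it form a set $S\subseteq V$ with at most $r_0$ elements, for some fixed $r_0$. A given $S$ arises from $O(1)$ terms, since it contains all the bins and all the other sets that specify the term. By Lemma~\ref{lemma:general}(a) and Lemma~\ref{lemma:gallagher},
\[
\langle\Omega^2\rangle\ll\sum_{r\leq r_0}\frac1{L^r}\sum_{\substack{S\subseteq V\\ \#S=r}}(\fS(S)+1)\ll1 .\qedhere
\]
\end{proof}

\section{Establishing Lemma~\ref{lemma:general}}\label{sec:lemma}

We use the Fourier method of \cite[Lemma 4.1]{Poly}, keeping the singular series so that the result is uniform in the shifts. In part (a) put $\delta=0$ and $\cH=\{h_1,\ldots,h_r\}$. In part (b) put $\delta=1$ and $\cH=\{h_0,\ldots,h_r\}$. Let $m=m_1+\cdots+m_r$.

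\subsection{Passing to independent residues}
Choose residues $y_\fp\in\OO/\fp$ independently and uniformly at random, omitting the class of $-h_0$ when $\delta=1$. Define a random variable $\Lambda^*$ by expanding $\Lambda(n)$ and replacing each condition $\fd\mid n+h_i$, with $\fd$ squarefree, by the condition that $y_\fp\equiv-h_i\pmod{\fp}$ for all $\fp\mid\fd$. We claim that
\begin{equation}\label{eq:model}
\begin{aligned}
\langle\Lambda\rangle&=\E\Lambda^*+O(L^{-A})&&\text{in part (a),}\\
\langle\one_\cP(n+h_0)\Lambda(n)\rangle&=\langle\one_\cP\rangle\,\E\Lambda^*+O(L^{-A})&&\text{in part (b).}
\end{aligned}
\end{equation}

Each term in the expansion has a bounded coefficient. Let $\fq$ be the least common multiple of its $m$ divisors. Then $\fq$ is squarefree, $\N\fq\leq X^\sigma$, and a given $\fq$ comes from at most $2^{m\omega(\fq)}$ terms. The divisibility conditions are either inconsistent, in which case the term vanishes on both sides, or they describe a single class modulo $\fq$.

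In part (a) this class has probability $1/\N\fq$. By \eqref{eq:lattice}, the total error is
\[
\ll\frac1X\sum_{\N\fq\leq X^\sigma}2^{m\omega(\fq)}\Bigl(\frac X{\N\fq}\Bigr)^{1/2}\ll X^{(\sigma-1)/2+o(1)}.
\]

In part (b) we first replace the range $n\in\cA$ by $n+h_0\in\cA$. This affects $O(X^{1-\epsilon})$ values of $n$, and $\Lambda(n)\ll X^{o(1)}$ for each of them by the divisor bound, so the error is acceptable. Each consistent term now asks the prime $n+h_0$ to lie in one class modulo $\fq$. If this class is not coprime to $\fq$, then it contains no prime of $\cA$ and has probability $0$. Otherwise it has probability $1/\varphi(\fq)$. As $\sigma<1/2$, Lemma~\ref{lemma:BV} completes the proof of \eqref{eq:model}.

\subsection{The Euler product}
Fourier inversion, applied to a smooth compactly supported extension of $e^tf(t)$, expresses any cutoff as
\begin{equation}\label{eq:fourier}
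f(t)=\int_{\mathbb{R}}e^{-t(1+\mathrm{i}\xi)}\widetilde f(\xi)\,\mathrm{d}\xi\qquad(t\geq0),
\end{equation}
where $\widetilde f$ is a Schwartz function. We use a variable $\xi_{i,s}$ for each $f_{i,s}$, and put $z_{i,s}=(1+\mathrm{i}\xi_{i,s})/L$. Writing $q=\N\fp$, we obtain
\begin{equation}\label{eq:integral}
\E\Lambda^*=\int_{\mathbb{R}^m}\prod_\fp E_\fp\ \prod_{i,s}\widetilde f_{i,s}(\xi_{i,s})\,\mathrm{d}\xi_{i,s},\qquad
E_\fp=\E\prod_{\substack{1\leq i\leq r\\ y_\fp\equiv-h_i}}\prod_{s=1}^{m_i}(1-q^{-z_{i,s}}).
\end{equation}
Before it is factorised, the sum over divisors has absolute values adding up to at most $\prod_\fp(1+O(q^{-1-1/L}))\ll L^{O(1)}$. This justifies \eqref{eq:integral}. It also allows us to restrict the integral to the region where all $|\xi_{i,s}|\leq L^{1/4}$, with error $O(L^{-A})$. In this region $z_{i,s}\ll L^{-3/4}$.

For a non-empty set $T\subseteq[m_i]$ put $z_{i,T}=\sum_{s\in T}z_{i,s}$. We compare $\prod_\fp E_\fp$ with
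\[
\mathcal{Z}=\prod_{i=1}^r\ \prod_{\emptyset\neq T\subseteq[m_i]}\zeta_K(1+z_{i,T})^{(-1)^{\#T}}.
\]
Its Euler factors $\mathcal{Z}_\fp$ satisfy $|\mathcal{Z}_\fp|\asymp1$ and
\[
\mathcal{Z}_\fp=1+\frac1q\sum_{i,T}(-1)^{\#T}q^{-z_{i,T}}+O(q^{-2}).
\]
For every $\fp$, both $E_\fp/\mathcal{Z}_\fp$ and $\fS_\fp(\cH)$ are $1+O(1/q)$.

Let $\Delta$ be the product of the non-zero differences of elements of $\cH$. If $\fp\nmid\Delta$, then the events $y_\fp\equiv-h_i$ with $1\leq i\leq r$ are disjoint, and each has probability $1/(q-\delta)$. In this case
\[
E_\fp=1+\frac1{q-\delta}\sum_{i,T}(-1)^{\#T}q^{-z_{i,T}},
\]
so both $E_\fp/\mathcal{Z}_\fp$ and $\fS_\fp(\cH)$ are $1+O(q^{-2})$. The norm of $\Delta$ is $X^{O(1)}$, so $\Delta$ has $O(L)$ prime factors. Hence
\begin{equation}\label{eq:tail}
\prod_{q>L^2}\frac{E_\fp}{\mathcal{Z}_\fp}=1+O(1/L),\qquad\prod_{q>L^2}\fS_\fp(\cH)=1+O(1/L).
\end{equation}
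Since $\prod_{q\leq L^2}(1+O(1/q))\ll(\log L)^{O(1)}$, we also have $\fS(\cH)\ll(\log L)^{O(1)}$.

Now suppose that $q\leq L^2$. If every $z_{i,s}$ is replaced by $0$, then $E_\fp$ and $\mathcal{Z}_\fp$ change by $O(q^{-1}L^{-3/4}\log L)$. The new value of $E_\fp$ is the probability that $y_\fp\not\equiv-h_i$ for all $1\leq i\leq r$, which is $(q-\nu_\fp(\cH))/(q-\delta)$. The new value of $\mathcal{Z}_\fp$ is $(1-1/q)^r$, because $\sum_{T\neq\emptyset}(-1)^{\#T}=-1$ for each $i$. The quotient of these two values is $\fS_\fp(\cH)$, so
\[
\frac{E_\fp}{\mathcal{Z}_\fp}=\fS_\fp(\cH)+O\Bigl(\frac{\log L}{qL^{3/4}}\Bigr).
\]
Replacing the factors with $q\leq L^2$ one at a time, and using \eqref{eq:tail}, we conclude that
\begin{equation}\label{eq:euler}
\prod_\fp E_\fp=\mathcal{Z}\cdot\bigl(\fS(\cH)+O(L^{-3/4}(\log L)^{O(1)})\bigr).
\end{equation}

\subsection{The main term}
For $z\ll L^{-3/4}$ we have $\zeta_K(1+z)=(\rho/z)(1+O(L^{-3/4}))$. Therefore
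\[
\mathcal{Z}=\frac{1+O(L^{-3/4})}{(\rho L)^r}\prod_{i=1}^rR_i,\qquad
R_i=\prod_{\emptyset\neq T\subseteq[m_i]}\Bigl(\sum_{s\in T}(1+\mathrm{i}\xi_{i,s})\Bigr)^{(-1)^{\#T+1}}.
\]
Each inner sum has real part at least $1$, so $R_i$ grows at most polynomially in the $\xi_{i,s}$. We may therefore define
\[
c(\mathbf{f}_i)=\int_{\mathbb{R}^{m_i}}R_i\prod_{s=1}^{m_i}\widetilde f_{i,s}(\xi_{i,s})\,\mathrm{d}\xi_{i,s}.
\]
Inserting \eqref{eq:euler} into \eqref{eq:integral}, and extending the integral back to $\mathbb{R}^m$, we get
\[
\E\Lambda^*=\frac{c\,\fS(\cH)+O(L^{-1/2})}{(\rho L)^r}.
\]
Parts (a) and (b) now follow from \eqref{eq:model}, \eqref{eq:PNT} and the bound $\fS(\cH)\ll(\log L)^{O(1)}$.

It remains to evaluate the constant for lists of length one and two. For a single cutoff $f$ the kernel is $1+\mathrm{i}\xi$, and differentiating \eqref{eq:fourier} gives $c(f)=-f'(0)$. For two cutoffs $f,g$ the kernel is
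\[
\frac{(1+\mathrm{i}\xi)(1+\mathrm{i}\xi')}{2+\mathrm{i}\xi+\mathrm{i}\xi'}
=\int_0^\infty(1+\mathrm{i}\xi)e^{-t(1+\mathrm{i}\xi)}\,(1+\mathrm{i}\xi')e^{-t(1+\mathrm{i}\xi')}\,\mathrm{d}t .
\]
By Fubini's theorem and \eqref{eq:fourier}, this gives $c(f,g)=\int_0^\infty f'(t)g'(t)\,\mathrm{d}t$. This proves Lemma~\ref{lemma:general}, and with it Theorems~\ref{theo:limit}, \ref{theo:bounded} and~\ref{theo:general}. \qed

\end{document}
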